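\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Eq}[1]{Eq.~\eqref{#1}}

\begin{document}

\title{An Exact Angular-Momentum Wave of the Yang-Mills Equations and Its Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monochromatic plane waves are the basic solutions of Maxwell's equations. Their $SU(2)$ counterparts, the angular-momentum waves, have so far been obtained under approximations or with complex potentials. Here we give a real, non-Abelian, monochromatic plane wave that solves the sourceless $SU(2)$ Yang-Mills equations exactly. It obeys $\omega^2=k^2+m^2$, with $m$ proportional to the coupling times the amplitude, and it carries spin. We prove that, up to symmetries, it is the only real non-Abelian plane wave whose potential is a finite sum of harmonics or, more generally, is band-limited. For timelike wave vectors it suffices that the gauge-invariant Lagrangian density be band-limited. The wave has constant energy density and a precessing Poynting vector, and it is linearly unstable.
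\end{abstract}

\maketitle

\emph{Introduction.---}Much of electrodynamics is built on one family of solutions, the monochromatic plane waves. When circularly polarized they carry angular momentum as well as energy. Yang-Mills (YM) theory \cite{YM} extends Maxwell's theory to non-Abelian gauge groups, but its equations are nonlinear, and a single harmonic will in general generate infinitely many others.

Fan, Xie and Chen \cite{FXC} proposed the potentials $\vec{\mathcal A}=\vec\tau\,\ee^{\ii(\vec k\cdot\vec r-\omega t)}$, $\varphi=\hat k\cdot\vec{\mathcal A}$, with $\vec\tau$ linear in the $SU(2)$ generators, and named the resulting fields angular-momentum waves (AMW). They solve the YM equations once the terms of second order in the coupling are dropped. Zhang and Chen \cite{ZC1} recently classified the exact solutions of this form and found non-Abelian ones, whose potentials are complex.

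Real exact waves are also known. Those of Coleman \cite{Coleman} and of Ref.~\cite{ZC2} travel at the speed of light, and their potentials depend on the transverse coordinates. Potentials that depend on one timelike phase were introduced by Baseyan, Matinyan and Savvidy \cite{BMS}. Their waves, like those of Ref.~\cite{ZC3}, are Jacobi elliptic functions and contain infinitely many harmonics. Closest to the present work, Tsapalis \emph{et al.} \cite{Tsapalis} found a harmonic massive wave for $SU(3)$ and, working within an ansatz, reported that $SU(2)$ has none. The uniformly rotating $SU(2)$ solution of Harmark and Savvidy \cite{HS} needs more than three space dimensions.

Two questions therefore remain. Does $SU(2)$ theory have a real, non-Abelian, monochromatic plane wave? If so, how many? We show that there is exactly one, up to symmetries. We first recall the equations and present the wave. Next we state the uniqueness theorems. We then work out the angular momentum, energy flow and stability of the wave, and conclude. The longer proofs are in the Supplemental Material (SM) below.

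\emph{Plane Waves of the Sourceless Yang-Mills Equations.---}We set $c=\hbar=1$ and use the metric ${\rm diag}(1,-1,-1,-1)$. The potential is $(\mathbb A_\mu)=(\varphi,-\vec{\mathcal A})=(\mathbb A^a_\mu S_a)$, where $[S_a,S_b]=\ii\epsilon_{abc}S_c$. It is \emph{real} if all $\mathbb A_\mu^a$ are real. For a coupling $g\neq0$ the YM equations are
\begin{subequations}\label{eq:YM}
\begin{align}
&D_\mu\mathcal F^{\mu\nu}\equiv\partial_\mu\mathcal F^{\mu\nu}+\ii g[\mathbb A_\mu,\mathcal F^{\mu\nu}]=0,\\
&\mathcal F_{\mu\nu}=\partial_\mu\mathbb A_\nu-\partial_\nu\mathbb A_\mu+\ii g[\mathbb A_\mu,\mathbb A_\nu].
\end{align}
\end{subequations}
Reference~\cite{FXC} prints the opposite sign in $D_\mu$. We take the sign that matches $\mathcal F_{\mu\nu}$, as in Ref.~\cite{ZC1}, so that the Bianchi identity holds automatically. The Lagrangian density is $\mathcal L=-\frac14\mathcal F^a_{\mu\nu}\mathcal F^{a\mu\nu}$.

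A \emph{plane wave} is a smooth solution on all of spacetime whose potential depends only on a phase $\theta=k_\mu x^\mu$, with $k_\mu\ne0$ real. It is \emph{Abelian} if in some gauge the potential is proportional to one fixed generator. A function of $\theta$ is \emph{band-limited} if it is bounded and its Fourier transform has compact support. Any finite sum of harmonics is band-limited, whether or not the frequencies are commensurate and whether or not a constant term is present.

For timelike $k_\mu$ we pass to the rest frame, where the potential depends on $t$ only \cite{BMS}. We regard $\Phi=g\varphi$ and $X_i=g\mathcal A_i$ as vectors in color space and denote the color cross product by $\wedge$. Then $D_0=\partial_t-\Phi\wedge$ and $D_i=\partial_i+X_i\wedge$, and \Eq{eq:YM} becomes
\begin{subequations}\label{eq:rest}
\begin{align}
&D_0^2X_i=\sum_jX_j\wedge(X_j\wedge X_i),\\
&\sum_iX_i\wedge D_0X_i=0.
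\end{align}
\end{subequations}
The second line is Gauss's law.

\emph{Solving the Yang-Mills Equations without Approximation.---}Introduce the rotating unit vectors
\begin{equation}
\hat u=\hat x\cos\theta+\hat y\sin\theta,\qquad \hat w=\hat z\times\hat u .
\end{equation}

\emph{Result 1 (Existence).---}Let $m>0$, $k\in\mathbb R$, $\omega=\sqrt{k^2+m^2}$ and $\theta=\omega t-kz$. Then
\begin{equation}\label{eq:wave}
\begin{split}
g\varphi&=\tfrac16\bigl(\sqrt{14}\,k\,S_1-\sqrt6\,\omega\,S_3\bigr),\\
g\vec{\mathcal A}&=\tfrac16\bigl(\sqrt{14}\,\omega\,S_1-\sqrt6\,k\,S_3\bigr)\hat z
+\frac m3\,\hat u\,S_1+\frac{m}{\sqrt6}\,\hat w\,S_2
\end{split}
\end{equation}
is a real, non-Abelian, exact solution of \Eq{eq:YM}.

\begin{proof}
The potential is a boost along $z$ of the one with $k=0$, so we take $k=0$. Put $q=m/\sqrt6$. By scale invariance we may set $q=1$. Then $g\varphi=-S_3$ and $g\vec{\mathcal A}=\vec a\,S_1+\vec b\,S_2$, with
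\begin{equation}\label{eq:ab}
\vec a=\sqrt{7/3}\,\hat z+\sqrt{2/3}\,\hat u,\qquad \vec b=\hat w .
\end{equation}
Thus $|\vec a|^2=3$, $|\vec b|^2=1$ and $\vec a\cdot\vec b=0$. On $\vec\psi=\vec a+\ii\vec b$ the operator $D_0$ acts as $\partial_t+\ii$, and \Eq{eq:rest} reduces to
\begin{equation}\label{eq:check}
D_0^2\vec\psi=-\vec a-3\ii\vec b,\qquad {\rm Im}\bigl(\vec\psi^{\,*}\!\cdot D_0\vec\psi\bigr)=0 .
\end{equation}
Using $\partial_t\hat u=\sqrt6\,\hat w$ and $\partial_t\hat w=-\sqrt6\,\hat u$, we find
\begin{align}
D_0\vec\psi&=\hat w+\ii\bigl(\sqrt{7/3}\,\hat z-\sqrt{8/3}\,\hat u\bigr),\label{eq:Dpsi}\\
D_0^2\vec\psi&=-\sqrt{7/3}\,\hat z-\sqrt{2/3}\,\hat u-3\ii\hat w,\notag
\end{align}
and ${\rm Im}(\vec\psi^{\,*}\!\cdot D_0\vec\psi)=\frac73-\frac43-1=0$. This is \Eq{eq:check}. Restoring $q$, the rest-frame fields are
\begin{equation}\label{eq:EB}
\begin{split}
g\vec{\mathcal E}&=-q^2\Bigl[\hat w\,S_1+\bigl(\sqrt{7/3}\,\hat z-\sqrt{8/3}\,\hat u\bigr)S_2\Bigr],\\
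g\vec{\mathcal B}&=q^2\bigl(\sqrt{2/3}\,\hat z-\sqrt{7/3}\,\hat u\bigr)S_3 .
\end{split}
\end{equation}
Their components at any one point fail to commute. This property is gauge invariant, so the wave is not Abelian.
\end{proof}

Both the potential and the fields consist of a constant term and the first harmonic only. If $a_0=m/(\sqrt6\,g)$ is the amplitude of the $S_2$ component, the dispersion relation reads
\begin{equation}\label{eq:disp}
\omega^2=k^2+6g^2a_0^2 .
\end{equation}
The shift away from $\omega=|k|$ is of order $g^2$, the order discarded in Ref.~\cite{FXC}.

In the principal-axis description of homogeneous YM fields \cite{KM}, \Eq{eq:ab} is a figure with semi-axes in the ratio $\sqrt3:1:0$. It turns about a direction that is not a principal axis, as some of Riemann's fluid ellipsoids do. The $SU(2)$ ansatz of Ref.~\cite{Tsapalis} keeps one principal axis fixed and so excludes it.

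\emph{Uniqueness.---}We call \Eq{eq:wave}, together with its Lorentz and gauge transforms, the \emph{exact AMW}. The next two results assume no ansatz for the color or polarization structure.

\emph{Result 2 (Classification).---}Consider a real $SU(2)$ plane wave with band-limited potential.
\begin{itemize}
\item[(i)] If $k_\mu$ is spacelike, it is a pure gauge.
\item[(ii)] If $k_\mu$ is lightlike, it is Abelian.
\item[(iii)] If $k_\mu$ is timelike, it is a pure gauge or the exact AMW for some $m>0$.
\end{itemize}

Parts (i) and (ii) are elementary. Restrictions of this kind go back to Basler and H\"adicke \cite{BH}, and we include them for completeness. By (ii), the waves of Refs.~\cite{FXC,ZC1} cannot be made real, exact and non-Abelian by adding finitely many harmonics of the same phase. Part (iii) follows from a stronger statement, whose spectral hypothesis is gauge invariant.

\emph{Result 3 (Rigidity).---}Consider a real $SU(2)$ plane wave with timelike $k_\mu$ whose Lagrangian density $\mathcal L$ is band-limited. Then it is either the exact AMW, or an Abelian field which in the rest frame is purely electric and constant (possibly zero).

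Hence for every other non-Abelian timelike wave, $\mathcal L$ contains arbitrarily high frequencies. In particular, no other such wave has constant $\mathcal L$.

The proof rests on an identity that holds for all solutions of \Eq{eq:rest}. With $\delta=X_1\cdot(X_2\wedge X_3)$, $s=\sum_i|X_i|^2$ and $v=g^2\vec{\mathcal B}^a\cdot\vec{\mathcal B}^a$, it is the \emph{linear} equation
\begin{equation}\label{eq:I}
\delta^{(4)}+4s\,\ddot\delta+10\,\dot s\,\dot\delta-12v\,\delta=0 .
\end{equation}
If $s$ and $\delta$ have highest frequencies $\sigma>0$ and $\beta\ge0$, the top harmonic of \Eq{eq:I} has a coefficient proportional to $4\beta^2+10\beta\sigma+2\sigma^2$, which cannot vanish. Together with a second identity this forces $\delta=0$. The remaining two-color system can then be solved (SM, Secs.~I--IV).

\emph{Angular Momentum, Energy Flow and Stability.---}In the rest frame, the Noether charge of rotations per unit volume is the spin density $\vec{\mathcal E}^a\times\vec{\mathcal A}^a$. It is unchanged by gauge transformations that depend on the phase alone. Equations~\eqref{eq:ab} and \eqref{eq:EB} give
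\begin{equation}
\vec{\mathcal E}^a\times\vec{\mathcal A}^a=\frac{m^3}{6g^2}\,\hat z,\qquad
T^{00}=\frac{m^4}{8g^2},\qquad \mathcal L=\frac{m^4}{24g^2}.
\end{equation}
So the wave carries spatial angular momentum, in addition to being built from angular-momentum matrices. The rotation also appears in fully gauge-invariant quantities.

\emph{Example 1.---}In the rest frame $T^{0i}=0$. In units of $q^4/g^2$, \Eq{eq:EB} gives $T^{00}=9/2$, $T^{zz}=3/2$, and $\sqrt{14}\,\hat u$ for the transverse part of $T^{zi}$. After the boost to \Eq{eq:wave}, the energy density and the Poynting vector are
\begin{equation}
\begin{split}
T^{00}&=\frac{m^2(3\omega^2+k^2)}{24g^2},\\
\vec{\mathbb S}&=\frac{m^2k}{36g^2}\bigl(6\omega\,\hat z+\sqrt{14}\,m\,\hat u\bigr).
\end{split}
\end{equation}
The energy density is constant, while for $k\neq0$ the energy flux precesses about the direction of propagation at frequency $\omega$. For an electromagnetic plane wave in vacuum the flux always points along $\vec k$.

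\emph{Result 4 (Instability).---}In the rest frame of the exact AMW, the linearized YM equations have a spatially homogeneous solution whose contribution to $\mathcal L$ oscillates with amplitude growing as $\ee^{\gamma t}$. Here $\gamma=m\,|{\rm Re}\sqrt{x/3}|\approx0.30\,m$, where $x$ is a nonreal root of $x^3+16x^2+73x+126$ (SM, Sec.~VI).

\begin{table}[t]
\caption{Non-Abelian $SU(2)$ waves that depend on a single phase.}\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & Ref.~\cite{FXC} & Ref.~\cite{ZC1} & Ref.~\cite{BMS} & \Eq{eq:wave}\\ \hline
Exact & no & yes & yes & yes\\
Real potential & no & no & yes & yes\\
Monochromatic potential & yes & yes & no & yes\\
$\omega^2-k^2$ & $0$ & $0$ & $>0$ & $>0$\\
Rest-frame spin density & -- & -- & $0$ & $m^3/6g^2$
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Conclusion.---}The full $SU(2)$ YM equations admit a real monochromatic angular-momentum wave, and it is the only real non-Abelian plane wave with a band-limited potential. Table~\ref{tab:1} compares it with earlier solutions. It exists at every nonzero coupling and, by embedding, in every compact non-Abelian gauge theory. The uniqueness statements concern $SU(2)$, where they cover all potentials depending on one phase. They do not cover transverse dependence \cite{Coleman,ZC2}, and $SU(3)$ has a further harmonic wave \cite{Tsapalis}. All our results are classical, and we make no claim about producing the wave in the laboratory.

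\onecolumngrid
\bigskip
\begin{center}{\large\bf Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{I. Timelike Waves as a Matrix System}

A time-dependent gauge transformation sets $\Phi=0$ and only rotates the $X_i$. Let $X$ be the real $3\times3$ matrix with columns $X_i$, and put
\begin{equation}
G=X^{\rm T}X,\qquad s=\tr G,\qquad v=\tfrac12(s^2-\tr G^2)=\sum_{i<j}|X_i\wedge X_j|^2,\qquad \delta=\det X .
\end{equation}
Then \Eq{eq:rest} reads
\begin{equation}\label{eq:mech}
\ddot X=X(G-s),\qquad X\dot X^{\rm T}=\dot XX^{\rm T}.
\end{equation}
Its solutions are real-analytic in $t$. The energy $E=\frac12\tr(\dot X^{\rm T}\dot X)+\frac12v$ and the spin matrix $\hat J=X^{\rm T}\dot X-\dot X^{\rm T}X$ are conserved. We write $J^2=\frac12\tr(\hat J\hat J^{\rm T})$. Differentiating $s$ twice gives
\begin{equation}\label{eq:virial}
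\ddot s=4E-6v .
\end{equation}
Moreover
\begin{equation}\label{eq:bounds}
g^2\mathcal L=E-v,\qquad 0\le v\le2E,\qquad \delta^2\le(v/3)^{3/2}.
\end{equation}
The last bound is the arithmetic-geometric mean inequality for the three pairwise products of the eigenvalues of $G$.

\section*{II. Two Identities for the Determinant}

\emph{Lemma 1.---}Every solution of \Eq{eq:mech} satisfies \Eq{eq:I} and
\begin{equation}\label{eq:II}
2v\,\ddot\delta-2\dot v\,\dot\delta+\Bigl[\ddot v+4s(v+E)-\tfrac12\dot s^2-2J^2\Bigr]\delta+6\delta^3=0 .
\end{equation}

\begin{proof}
Both identities are trivial if $\delta\equiv0$. Otherwise, by analyticity, it is enough to prove them on an interval where $\delta\ne0$. Let $Y=X^{-1}\dot X$. Gauss's law says that $Y$ is symmetric, and
\begin{equation}\label{eq:riccati}
\dot Y=-Y^2+G-s,\qquad \dot G=YG+GY,\qquad \hat J=GY-YG .
\end{equation}
From these and the definitions,
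\begin{equation}\label{eq:traces}
\tr YG=\tfrac12\dot s,\qquad \tr Y^2G=2E-v,\qquad \tr YG^2=\tfrac12(s\dot s-\dot v),\qquad \tr G^3-s\tr G^2=3\delta^2-sv .
\end{equation}

\emph{Step 1.---}Let $y_n=\tr Y^n$ and $\ell=y_1=\dot\delta/\delta$. Equation~\eqref{eq:riccati} gives the recursion $y_{n+1}=-\dot y_n/n-s\,y_{n-1}+\tr Y^{n-1}G$, with $y_0=3$. Hence
\begin{equation}
y_2=-\dot\ell-2s,\qquad y_3=\tfrac12\ddot\ell+\tfrac32\dot s-s\ell,\qquad
y_4=-\tfrac16\dddot\ell-\tfrac12\ddot s+\tfrac13\dot s\ell+\tfrac43s\dot\ell+2s^2+2E-v .
\end{equation}
For a $3\times3$ matrix, Newton's identities give $\ell^4-6\ell^2y_2+3y_2^2+8\ell y_3-6y_4=0$. On substitution the $s^2$ terms cancel, leaving
\begin{equation}
\bigl(\dddot\ell+4\ell\ddot\ell+3\dot\ell^2+6\ell^2\dot\ell+\ell^4\bigr)+4s(\dot\ell+\ell^2)+10\dot s\ell+3\ddot s-12E+6v=0 .
\end{equation}
The first two brackets equal $\delta^{(4)}/\delta$ and $\ddot\delta/\delta$. By \Eq{eq:virial} the last three terms sum to $-12v$. This proves \Eq{eq:I}.

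\emph{Step 2.---}Let $P=\tr Y^2G^2$ and $Q=\tr(YGYG)$, so that $J^2=P-Q$. By \Eq{eq:riccati}, the derivative of $\tr YG^2$ is $P+2Q+\tr G^3-s\tr G^2$. With Eqs.~\eqref{eq:virial} and \eqref{eq:traces} this gives
\begin{equation}\label{eq:PQ1}
2P+4Q=4sE-4sv+\dot s^2-\ddot v-6\delta^2 .
\end{equation}
The antisymmetrizer on $(\mathbb R^3)^{\otimes4}$ vanishes. Taking its trace against $Y\otimes Y\otimes G\otimes G$ gives the polarized Cayley-Hamilton identity
\begin{equation}
4P+2Q=(\ell^2-y_2)(s^2-\tr G^2)-4\ell s\tr YG+2(\tr YG)^2+4s\tr Y^2G+4\ell\tr YG^2 .
\end{equation}
Since $\ell^2-y_2=\ddot\delta/\delta+2s$, this is
\begin{equation}\label{eq:PQ2}
4P+2Q=2v\,\ddot\delta/\delta-2\dot v\,\dot\delta/\delta+\tfrac12\dot s^2+8sE .
\end{equation}
Subtracting \Eq{eq:PQ1} from \Eq{eq:PQ2} and using $P-Q=J^2$ proves \Eq{eq:II}.
\end{proof}

\section*{III. Functions with Bounded Spectrum}

Let $\mathcal P$ be the set of entire functions of exponential type that are real and polynomially bounded on the real axis. By the Paley-Wiener-Schwartz theorem these are exactly the real functions whose Fourier transforms are compactly supported distributions. The set $\mathcal P$ is an algebra, closed under differentiation and integration. For $f\not\equiv0$ in $\mathcal P$, let $\sigma(f)\ge0$ be the top of its spectrum. Then $\sigma(f)=0$ if and only if $f$ is a polynomial, and $\sigma(\dot f)=\sigma(f)$ unless $f$ is constant. We use three standard facts.
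\begin{itemize}
\item[(a)] For $f\not\equiv0$ in $\mathcal P$, the function $R^{-1}\log|f(Rz)|$ tends to $\sigma(f)\,{\rm Im}\,z$ in $L^1_{\rm loc}$ of the upper half-plane as $R\to\infty$ (\cite{Hormander2}, Sec.~16.1).
\item[(b)] If subharmonic functions converge in $L^1_{\rm loc}$ to a subharmonic function, their gradients also converge in $L^1_{\rm loc}$ (\cite{HormanderC}, Sec.~3.2).
\item[(c)] Let $M(r,f)$ be the mean of $\log^+|f|$ over $|z|=r$. For nonconstant entire $f$ it is nondecreasing in $r$, and $\log\max_{|z|=r}|f|\le3M(2r,f)$. Also $M(r,f^{(j)}/f)=O\bigl(\log[rM(r,f)]\bigr)$ as $r\to\infty$ outside a set of finite length (Nevanlinna's lemma on the logarithmic derivative \cite{Hayman}).
\end{itemize}

\emph{Lemma 2.---}Given finitely many nonzero $f\in\mathcal P$, there is a sequence $z_n=R_nz_0$, with ${\rm Im}\,z_0>0$ and $R_n\to\infty$, such that for each of them
\begin{equation}
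\frac{\log|f(z_n)|}{{\rm Im}\,z_n}\to\sigma(f),\qquad \frac{f^{(j)}(z_n)}{f(z_n)}\to\bigl[-\ii\sigma(f)\bigr]^j\qquad(1\le j\le4).
\end{equation}

\begin{proof}
For polynomials any such sequence works. For the other functions, apply $2\partial/\partial z$ to the limit in (a). By (b), $(\dot f/f)(Rz)\to-\ii\sigma(f)$ in $L^1_{\rm loc}$. The same holds for the first three derivatives of $f$. Choose $R_n$ so that these finitely many limits hold almost everywhere, and choose $z_0$ at which they all hold. Finally write $f^{(j)}/f$ as a product of successive logarithmic derivatives.
\end{proof}

For finite sums of harmonics one may simply take $z_n=\ii n$. Lemma 2 then amounts to comparing top Fourier coefficients.

\section*{IV. Proof of Result 3}

By \Eq{eq:bounds}, $v$ is band-limited. By \Eq{eq:virial}, $s\in\mathcal P$.

Suppose first that $v\equiv0$. Then $X$ has rank at most one and $\ddot X=0$. If $\dot X=0$, the field strength vanishes. Otherwise $X=X(0)+t\,np^{\rm T}$, with a unit color vector $n$ and $p\neq0$. Let $Z=(1-nn^{\rm T})X(0)$. The rank condition, holding for all $t$, makes every row of $Z$ parallel to $p$, while Gauss's law gives $Zp=0$. Hence $Z=0$, and the field is a constant Abelian electric field.

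From now on $v\not\equiv0$, and we write $\sigma=\sigma(s)$. We show in four steps that the solution is the exact AMW.

\emph{Step 1: the determinant vanishes.---}Suppose $\delta\not\equiv0$. Equation~\eqref{eq:I} is linear with entire coefficients, so $\delta$ extends to an entire function. We first bound its growth by an argument of Clunie's type \cite{Hayman}. Dividing \Eq{eq:II} by $\delta$ gives
\begin{equation}\label{eq:IIdiv}
6\delta^2=-2v\,\ddot\delta/\delta+2\dot v\,\dot\delta/\delta-C,\qquad C\in\mathcal P,
\end{equation}
where $C$ is the square bracket in \Eq{eq:II}. If $\delta$ is not constant, fact (c) gives
\[
2M(r,\delta)\le O(r)+O\bigl(\log[rM(r,\delta)]\bigr)
\]
outside a set of finite length. Thus $M(r,\delta)=O(r)$ there, and by monotonicity for all large $r$. So $\delta$ has exponential type. It is bounded on the real axis by \Eq{eq:bounds}. Hence $\delta\in\mathcal P$.

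Let $\beta=\sigma(\delta)$, and apply Lemma 2 to $s$ and $\delta$. If $\sigma>0$, then $|s(z_n)|\to\infty$, and \Eq{eq:virial} gives $v/s\to\sigma^2/6$. Dividing \Eq{eq:I} by $s\delta$ and passing to the limit, we obtain
\begin{equation}
4\beta^2+10\beta\sigma+2\sigma^2=0,
\end{equation}
which is impossible.

If $\sigma=0$, then $s$ is a polynomial. By \Eq{eq:virial}, $v$ is a bounded polynomial, hence a positive constant. Now \Eq{eq:IIdiv} shows that $\delta(z_n)$ grows at most polynomially, so $\beta=0$. Thus $\delta$ is a bounded polynomial, that is, a nonzero constant. Equation~\eqref{eq:I} then gives $v\delta=0$, a contradiction. Therefore $\delta\equiv0$.

\emph{Step 2: reduction to two colors.---}Near a time $t_0$ with $v(t_0)>0$ the matrix $X$ has rank two. Choose a smooth unit color vector $n(t)$ with $X^{\rm T}n=0$. The vector $\dot X^{\rm T}n=-X^{\rm T}\dot n$ lies in the range of $X^{\rm T}$. By Gauss's law it also lies in the kernel of $X$, so it vanishes. The row $n(t_0)^{\rm T}X(t)$ therefore solves a linear second-order equation with zero initial data, and it vanishes for all $t$. After a constant color rotation, the rows of $X$ are $\vec a$, $\vec b$ and $0$.

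Put $\vec\psi=\vec a+\ii\vec b$ and $\zeta=\vec\psi\cdot\vec\psi$, where the dot product is bilinear. Then $s=\vec\psi^{\,*}\!\cdot\vec\psi$, and \Eq{eq:mech} becomes
\begin{equation}
2\ddot{\vec\psi}=\zeta\vec\psi^{\,*}-s\vec\psi,\qquad \vec\psi^{\,*}\!\cdot\dot{\vec\psi}=\tfrac12\dot s .
\end{equation}
It follows that $\vec\psi\cdot\ddot{\vec\psi}=0$, so $\ddot\zeta=2\dot{\vec\psi}\cdot\dot{\vec\psi}$. One more derivative gives
\begin{equation}\label{eq:zeta}
\dddot\zeta+s\dot\zeta-\dot s\zeta=0 .
\end{equation}

For real $t$ define $\rho=|\zeta|^2$, $h=|\dot\zeta|^2$, $\kappa={\rm Im}(\zeta^*\dot\zeta)$ and $K=\kappa^2$. Then
\begin{equation}\label{eq:products}
\zeta^*\dot\zeta=\tfrac12\dot\rho+\ii\kappa,\qquad \zeta^*\ddot\zeta=\tfrac12\ddot\rho-h+\ii\dot\kappa .
\end{equation}
The spin vector is the real part of $\vec\psi^{\,*}\!\times\dot{\vec\psi}$. Lagrange's identity therefore gives $8J^2=2{\rm Re}(\zeta^*\ddot\zeta)-\dot s^2+4s(2E-v)-h$. Consequently
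\begin{equation}\label{eq:rhohK}
\rho=s^2-4v,\qquad 3h=\ddot\rho-\dot s^2+4s(2E-v)-8J^2,\qquad K=\rho h-\tfrac14\dot\rho^2 .
\end{equation}
These formulas show that $\rho,h,K\in\mathcal P$.

Next, \Eq{eq:zeta} gives $\ddot\kappa={\rm Im}(\dot\zeta^*\ddot\zeta)-s\kappa$. Multiply by $\rho$, write $\rho\,\dot\zeta^*\ddot\zeta=(\zeta\dot\zeta^*)(\zeta^*\ddot\zeta)$, and use \Eq{eq:products}. The result is
\[
\rho\ddot\kappa-\tfrac12\dot\rho\dot\kappa+\bigl(\tfrac12\ddot\rho-h+s\rho\bigr)\kappa=0 .
\]
If $K\not\equiv0$, then $\rho\not\equiv0$, and this becomes an identity between meromorphic functions:
\begin{equation}\label{eq:sK}
s=\frac h\rho-\frac{\ddot\rho}{2\rho}+\frac{\dot\rho\,\dot K}{4\rho K}-\frac{\ddot K}{2K}+\frac{\dot K^2}{4K^2}.
\end{equation}

\emph{Step 3: $s$ is constant.---}Suppose it is not. Apply Lemma 2 to $s$, and also to $\rho$ and $K$ if $K\not\equiv0$. Whether $\sigma$ is positive or zero, $|s(z_n)|\to\infty$. Equations~\eqref{eq:virial} and \eqref{eq:rhohK} give, along $z_n$,
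\begin{equation}\label{eq:limits}
\frac vs\to\frac{\sigma^2}6,\quad \frac{\rho}{s^2}\to1,\quad \frac{\dot\rho}{s^2}\to-2\ii\sigma,\quad \frac{\ddot\rho}{s^2}\to-4\sigma^2,\quad
\frac h{s^2}\to-\frac{11}9\sigma^2,\quad \frac K{s^4}\to-\frac29\sigma^2 .
\end{equation}
If $K\not\equiv0$, the right side of \Eq{eq:sK} stays bounded along $z_n$ while the left side does not. Hence $K\equiv0$, and the last limit gives $\sigma=0$.

So $s$ is a nonconstant polynomial, $v$ is a positive constant, and $h$ is a polynomial. The equation $K=0$ reads $(s^2-4v)h=s^2\dot s^2$. The polynomial $s^2-4v$ is coprime to $s$, so it divides $\dot s^2$. This is impossible, since $\dot s^2$ is nonzero and has lower degree.

\emph{Step 4: identification of the solution.---}Now $s>0$, $v=2E/3>0$ and $r=|\zeta|=\sqrt{s^2-4v}<s$ are all constant. By \Eq{eq:zeta}, $\zeta$ is a combination of $1$ and $\ee^{\pm\ii\sqrt s\,t}$. At most one term occurs, for otherwise the difference of the extreme frequencies would appear in $|\zeta|^2$. Constant color rotations allow us to change the phase of $\zeta$ and to conjugate it. We may thus take
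\[
\zeta=r\,\ee^{\ii\Omega t},\qquad \Omega\in\{0,\sqrt s\}.
\]

The values at $t=0$ of $\zeta,\dot\zeta,\ddot\zeta,s,\dot s$ and $|\dot{\vec\psi}|^2=2v$, together with Gauss's law, fix all inner products of $\vec a,\vec b,\dot{\vec a},\dot{\vec b}$. The pair $(\vec a,\dot{\vec b})$ is orthogonal to the pair $(\vec b,\dot{\vec a})$, and their Gram matrices are, respectively,
\begin{equation}\label{eq:Gram}
\Gamma_\pm=\begin{pmatrix}(s\pm r)/2&\Omega r/4\\ \Omega r/4&v\pm\Omega^2r/4\end{pmatrix},\qquad v=\tfrac14(s^2-r^2).
\end{equation}
Four vectors in $\mathbb R^3$ are linearly dependent, so $\det\Gamma_+\det\Gamma_-=0$. For $\Omega=0$ both determinants are positive. Hence $\Omega=\sqrt s$, and
\begin{equation}
\det\Gamma_\pm=\tfrac1{16}(s\pm2r)(2s^2-r^2).
\end{equation}
Since $0\le r<s$, we must have $r=s/2$. The Gram matrix is now determined by $s$ alone. With $s=4q^2$ it equals that of Eqs.~\eqref{eq:ab} and \eqref{eq:Dpsi}, rescaled by $q$.

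The two sets of initial data therefore differ by an orthogonal transformation of space. We may take it to be a rotation, because the inversion $X\to-X$ acts here as the color rotation ${\rm diag}(-1,-1,1)$. Uniqueness for \Eq{eq:mech} shows that the solution is the exact AMW with $m=\sqrt6\,q$. \hfill$\blacksquare$

\section*{V. Proof of Result 2}

A band-limited potential is bounded and real-analytic. In each case we remove its component along $d\theta$ by a gauge transformation depending on $\theta$. This transformation solves a linear equation with analytic coefficients and only rotates the other components, which thus remain bounded and analytic. For any direction $\nu$ with $\partial_\nu=0$, the YM equation reads $D^\mu D_\mu\mathbb A_\nu=0$. In cases (i) and (ii) the indices $i,j$ run over $1,2$.

(i) In a suitable frame the potential depends on $z$, and $\mathcal A_z=0$. With primes denoting $d/dz$,
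\begin{equation}
\Phi''=-\sum_jX_j\wedge(X_j\wedge\Phi),\qquad X_i''=\Phi\wedge(\Phi\wedge X_i)-\sum_jX_j\wedge(X_j\wedge X_i).
\end{equation}
The first equation gives $\frac12(|\Phi|^2)''=|\Phi'|^2+\sum_j|X_j\wedge\Phi|^2$. A bounded convex function is constant, so $\Phi'=0$ and $X_j\wedge\Phi=0$. The second equation then gives $\frac12\sum_i(|X_i|^2)''=\sum_i|X_i'|^2+2|X_1\wedge X_2|^2$, which vanishes for the same reason. Hence $\mathcal F_{\mu\nu}=0$.

(ii) Let $x^\pm=t\pm z$, with the potential depending on $x^-$ and $\mathbb A_-=0$. Now put $\Phi=g\mathbb A_+$, and let primes denote $d/dx^-$. The YM equations are
\begin{subequations}
\begin{align}
&2\Phi\wedge\Phi'+\sum_jX_j\wedge(X_j\wedge\Phi)=0,\label{eq:n1}\\
&2\Phi\wedge X_i'+2(\Phi\wedge X_i)'+\sum_jX_j\wedge(X_j\wedge X_i)=0,\label{eq:n2}\\
&2\Phi''+\sum_jX_j\wedge X_j'=0.\label{eq:n3}
\end{align}
\end{subequations}
The scalar product of \Eq{eq:n1} with $\Phi$ gives $X_j\wedge\Phi=0$, and then $\Phi\wedge\Phi'=0$. If $\Phi\not\equiv0$, all components therefore point along one fixed color direction on some interval.

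If $\Phi\equiv0$, the scalar product of \Eq{eq:n2} with $X_i$ gives $X_1\wedge X_2=0$. On an interval where the $X_j$ are not both zero, write $X_j=\alpha_jn$ with $|n|=1$. Equation~\eqref{eq:n3} gives $(\alpha_1^2+\alpha_2^2)\,n\wedge n'=0$, so $n$ is constant there. In either case analyticity extends the fixed color direction to all $x^-$, and the wave is Abelian.

(iii) Products and derivatives of band-limited functions are band-limited. So $\mathcal L$ is band-limited and Result 3 applies. A nonzero constant Abelian electric field has $s$ growing as $t^2$, which is excluded because the potential is bounded. \hfill$\blacksquare$

\section*{VI. Proof of Result 4}

We perturb within the two-color sector, with $q=1$ and $E$ fixed. Equation~\eqref{eq:virial} there reads $\ddot s=4E-\frac32(s^2-|\zeta|^2)$. Put $s=4+\epsilon$ and $\zeta=\ee^{2\ii t}(2+\xi+\ii\eta)$, with $\epsilon,\xi,\eta$ real. Linearizing this equation and \Eq{eq:zeta} gives
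\begin{equation}
\dddot\xi-8\dot\xi-6\ddot\eta-2\dot\epsilon=0,\qquad \dddot\eta-8\dot\eta+6\ddot\xi+4\epsilon=0,\qquad \ddot\epsilon+12\epsilon-6\xi=0 .
\end{equation}
We extend this real linear system complex-linearly and seek solutions proportional to $\ee^{\lambda t}$, with $\lambda\neq0$ and $y=\lambda^2$. The first and third equations are solved by the amplitudes
\[
\epsilon=6,\qquad \xi=y+12,\qquad 6\lambda\eta=y^2+4y-108 .
\]
The second equation then requires
\begin{equation}
y^3+32y^2+292y+1008=0 .
\end{equation}
With $y=2x$ this is $x^3+16x^2+73x+126=0$. Its discriminant is $-35856<0$, so it has two nonreal roots, $x\approx-3.04\pm1.86\,\ii$. They give exponents with ${\rm Re}\,\lambda>0$. Restoring $q$ gives the rate $\gamma$ in Result 4. The corresponding variation of $g^2\mathcal L$ is $\ddot\epsilon/6\not\equiv0$.

It remains to check that these modes come from perturbations of the potential. Let $\Gamma$ be the $4\times4$ Gram matrix of $\vec a,\vec b,\dot{\vec a},\dot{\vec b}$. Subject to Gauss's law, it has nine independent entries, which are equivalent to $(\zeta,\dot\zeta,\ddot\zeta,s,\dot s,E)$. The equations we linearized are equivalent to the closed system $\dot\Gamma=N\Gamma+\Gamma N^{\rm T}$. Here $N$ is the traceless matrix, built from the entries of $\Gamma$, that generates the motion of the four vectors. Hence $\det\Gamma$ is conserved.

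Since $\det\Gamma$ does not depend on the overall phase of $\zeta$, its first variation along a mode is proportional to $\ee^{\lambda t}$. Being also constant, it vanishes. By \Eq{eq:Gram} the background $\Gamma$ has rank three. Every variation that preserves $\det\Gamma=0$ to first order is then induced by a variation of four vectors in $\mathbb R^3$. The real part of the mode thus gives a real solution of the linearized YM equations, Gauss's law included. \hfill$\blacksquare$

\end{document}
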